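\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\co}{\mathcal O}
\newcommand{\cc}{\mathcal C}
\newcommand{\GL}{{\rm GL}}
\newcommand{\End}{{\rm End}}
\newcommand{\Mat}{{\rm Mat}}
\newcommand{\res}{{\rm res}}
\newcommand{\gr}{{\rm gr}}
\newcommand{\sgn}{{\rm sgn}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Hodge polygons of iterates]{Hodge polygons of iterates of $F$-crystals and Katz's slope estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

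\begin{abstract}
Let $(M,F)$ be an $F$-crystal with given Hodge and Newton polygons. We prove an explicit lower bound for the Hodge polygon of each iterate $F^k$ at each integer point, and show that it is attained whenever the Newton slopes lie in the value group. This extends Katz's sharp slope estimate from the first slope to the whole polygon. As applications, we find the optimal constants for all isoclinic crystals and obtain a quantitative Newton-Hodge decomposition.
\end{abstract}

\maketitle

\section*{Introduction}
The Hodge polygon and the Newton polygon are the two basic invariants of an $F$-crystal. The pairs that occur are described by Mazur's inequality \cite{Ma} and its converse \cite{KR}. Between the two polygons lie the normalized Hodge polygons of the iterates of Frobenius, which converge to the Newton polygon \cite[\S 1.4]{Ka}. Katz \cite[\S 1.5]{Ka} gave a sharp estimate for the error at the first slope. As far as we know, the corresponding problem at the interior points of the polygon has remained open.

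In this note, we solve this problem when the Newton slopes lie in the value group, which is always the case after a ramified extension of the coefficients. Without that assumption we solve it up to an additive error smaller than the rank.

\

We first fix some notation. Let $L$ be the completed maximal unramified extension of a non-archimedean local field with residue field $\FF_q$ and uniformizer $\pi$. Let $\co$ be its ring of integers, $\sigma$ its Frobenius automorphism, and $v$ the valuation with $v(\pi)=1$. An {\it isocrystal} is an $n$-dimensional $L$-vector space $N$ with a $\sigma$-linear bijection $F$. By an {\it $F$-crystal} we mean an $\co$-lattice $M$ in an isocrystal; we do not require $FM\subseteq M$.

For $\lambda=(\lambda_1\le\dots\le\lambda_n)$ we write $\lambda(j)=\lambda_1+\dots+\lambda_j$. Let $\mu\in\ZZ^n$ and $\nu\in\QQ^n$ be the Hodge and Newton slopes of $M$, both in increasing order. Mazur's inequality states that
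\begin{equation}\label{mazur}
\mu(j)\le\nu(j)\ \text{ for } 0\le j\le n,\qquad \mu(n)=\nu(n).
\end{equation}
Throughout, $\nu$ is the slope sequence of an isocrystal, $\mu$ is integral and satisfies \eqref{mazur}, and $1\le i\le n-1$. For fixed $N$, the lattices with Hodge slopes $\mu$ are the points of an affine Deligne-Lusztig variety for $\GL_n$.

For $k\ge1$ let $h_k(i)$ be the sum of the $i$ smallest Hodge slopes of $F^k$. Equivalently, $h_k(i)$ is the largest integer $h$ with $F^k(\wedge^iM)\subseteq\pi^h\wedge^iM$. One has $k\mu(i)\le h_k(i)\le k\nu(i)$. Katz's sharp slope estimate \cite[Theorem 1.5.1]{Ka} gives
\begin{equation}\label{katz}
h_k(1)\ge k\nu_1-\sum_{a=1}^n\max(0,\nu_1-\mu_a).
\end{equation}
The case $i=n-1$ follows by duality. These two extreme cases are used, for instance, to bound isomorphism numbers of $F$-crystals; see \cite{Xi}. For the other values of $i$ one can apply \eqref{katz} to $\wedge^iM$, but the resulting constant is a sum of $\binom ni$ terms and is in general far too large.

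\

Our bound is expressed by the following combinatorial data. An {\it $i$-pair} is a pair $(X,Y)$ of sets of integers such that
$$|X|=i,\qquad |Y|=n-i,\qquad X\cup Y=\{0,1,\dots,d\}\ \text{ for some } d.$$
Write $X\cap Y=\{u_1<\dots<u_r\}$, so that $d=n-r-1$, and put
$$J=J(X,Y)=\{n-b-u_b;\ 1\le b\le r\}.$$
This is a subset of $\{1,\dots,n-1\}$ without two consecutive elements. We say $(X,Y)$ is {\it $k$-admissible} if $(X+k)\cap Y=\emptyset$. In this case we write $(X+k)\cup Y=\{z_1>\dots>z_n\}$ and define a partition $\kappa=\kappa(X,Y,k)$ by $\kappa_a=z_a-(n-a)$. Set
$$B_k(i)=\min_{(X,Y)}\Big(\sum_{j\in J}\mu(j)+\sum_{a=1}^n\kappa_a\nu_a\Big),$$
where $(X,Y)$ ranges over the $k$-admissible $i$-pairs. Finally, let $\ell_a$ be the denominator of $\nu_a$ and put $\epsilon(\nu)=\sum_a(1-1/\ell_a)<n$.

\begin{thm} (=Corollaries \ref{lower} and \ref{sharp}) \label{main}
Let $k\ge1$.

(1) Every $F$-crystal with slopes $\mu,\nu$ satisfies $h_k(i)\ge B_k(i)$.

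(2) Some $F$-crystal with slopes $\mu,\nu$ satisfies $h_k(i)\le B_k(i)+\epsilon(\nu)$. In particular, if $\nu\in\ZZ^n$, then $B_k(i)$ is the minimum of $h_k(i)$.
\end{thm}

As $B_k(i)$ is homogeneous in $(\mu,\nu)$, it is always attained after adjoining a root of $\pi$ (keeping the normalization $v(\pi)=1$). So it is the best bound that does not depend on the coefficient field. For example,
$$B_k(1)=\min_{0\le j\le\min(k,n-1)}\big(\mu(j)+(k-j)\nu_1\big),$$
which gives \eqref{katz}, and for $2\le i\le n-2$ one finds
$$B_2(i)=\min\big(\mu(i-1)+\mu(i+1),\ \mu(i)+\nu(i)\big).$$

For $k\ge n$ every $i$-pair is $k$-admissible, and $X+k$ lies entirely above $Y$. Hence $c(i):=k\nu(i)-B_k(i)$ is independent of $k\ge n$. Explicitly,
$$c(i)=\max_{(X,Y)}\Big(\sum_{a=1}^n(n-a-\eta_a)\nu_a-\sum_{j\in J}\mu(j)\Big),$$
where $X=\{\eta_1>\dots>\eta_i\}$ and $Y=\{\eta_{i+1}>\dots>\eta_n\}$ range over all $i$-pairs. The number $c(i)$ takes the place of the constant in \eqref{katz}.

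\begin{thm} (=Corollaries \ref{lower} and \ref{isoclinic}) \label{uniform}
For every $F$-crystal and every $k\ge1$ we have $0\le k\nu(i)-h_k(i)\le c(i)$. If $\nu$ is isoclinic and $l=\min(i,n-i)$, then
$$c(i)=\max_{1\le j\le n-2l+1}\ \sum_{b=0}^{l-1}\big(\nu(j+2b)-\mu(j+2b)\big).$$
In this case, whatever the denominator of the slope, some $F$-crystal over $\co$ attains the constant for infinitely many $k$.
\end{thm}

For supersingular Dieudonn\'e modules of rank $2g$ and $i\le g$, the optimal constant is thus $ig/2-\lfloor i^2/4\rfloor$.

\begin{thm} (=Corollary \ref{HN}) \label{defect}
Suppose $\nu_i<\nu_{i+1}$, and write $N=N'\oplus N''$, where $N'$ has slopes $\nu_1,\dots,\nu_i$. Then
$${\rm length}\ M/\big((M\cap N')\oplus(M\cap N'')\big)\le c(i).$$
If $\nu\in\ZZ^n$, equality holds for some $M$ with Hodge slopes $\mu$.
\end{thm}

If $\mu(i)=\nu(i)$, then $c(i)=0$, and we recover the Newton-Hodge decomposition \cite[Theorem 1.6.1]{Ka}.

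\begin{rmk}
If $\co$ is fixed and $\nu\notin\ZZ^n$, Theorem \ref{main} locates the minimum of $h_k(i)$ only within an interval of length $\epsilon(\nu)$, and we do not determine it exactly. Also, our extremal crystals depend on $i$ and $k$. We do not classify the sequences of polygons $(h_k)_{k\ge1}$ that occur.
\end{rmk}

To prove the lower bound, we first cut the modification from $M$ to $FM$ into minuscule steps and record the position of each step relative to an $F$-stable flag. Total positivity then allows us to replace $F$ by a linear operator $A$ over $\RR((t))$. Next we expand $\wedge^iA^k$ in covariants of small degree, and control the coefficients by Schur functions of $A$. Finally, we construct the extremal lattices from a cyclic vector.

\section{Reduction to the linear case}\label{reduce}
In this section we assume $\nu\in\ZZ^n$ and $\mu_1\ge0$. The passage from a general coweight to a chain of minuscule ones is used for affine Deligne-Lusztig varieties in \cite[\S3.1]{Z} and \cite[\S1]{Ni}. The use of total positivity to exclude cancellation over a valued field goes back to Lusztig \cite{Lu}.

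\subsection{}
By the Dieudonn\'e-Manin classification, there is an $F$-stable flag $0=N_0\subset N_1\subset\dots\subset N_n=N$ such that $N_a/N_{a-1}$ is a line of slope $\nu_a$. For a lattice $\Lambda\subset N$ we put $\gr_a\Lambda=(\Lambda\cap N_a)/(\Lambda\cap N_{a-1})$. A basis $b_1,\dots,b_n$ of $\Lambda$ is called {\it adapted} if $b_a\in N_a$ for all $a$. For $C\subseteq\{1,\dots,n\}$ let $\pi^C$ be the diagonal matrix with entry $\pi$ at $a\in C$ and entry $1$ elsewhere.

Fix an integer $m\ge\max(1,\mu_n)$ and put $M_s=FM+\pi^sM$ for $0\le s\le m$. Then $M_0=M$ and $M_m=FM$. We extend this chain to all $s\ge0$ by $M_{s+m}=FM_s$. For $s\ge1$ we have $\pi M_{s-1}\subseteq M_s\subseteq M_{s-1}$, and we set
$$C_s=\{a;\ \gr_aM_s\ne\gr_aM_{s-1}\}.$$

\begin{lem}\label{chain}
(1) There is an adapted basis $b^{(s)}$ of $M_{s-1}$ such that $b^{(s)}\pi^{C_s}$ is a basis of $M_s$.

(2) We have $C_{s+m}=C_s$, and $|C_s|=|\{a;\ \mu_a\ge s\}|$ for $1\le s\le m$.

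(3) Each $a$ belongs to exactly $\nu_a$ of the sets $C_1,\dots,C_m$.
\end{lem}
\begin{proof}
The modules $M_{s-1}\cap N_a$ induce a full flag of the vector space $M_{s-1}/\pi M_{s-1}$. Choose a basis compatible with this flag such that a part of it spans the subspace $M_s/\pi M_{s-1}$, and lift its $a$-th vector to $M_{s-1}\cap N_a$. This gives an adapted basis $b^{(s)}$ such that $b^{(s)}\pi^C$ is a basis of $M_s$ for some $C$. Taking $\gr_a$ shows $C=C_s$, which proves (1).

The periodicity in (2) holds because the flag is $F$-stable. By (1), $|C_s|$ is the length of $M_{s-1}/M_s$, which equals $|\{a;\ \mu_a\ge s\}|$ by the elementary divisor theorem. Finally, (3) follows from $\gr_a(FM)=F\,\gr_aM=\pi^{\nu_a}\gr_aM$.
\end{proof}

\subsection{}
For subsets $I=\{a_1<\dots<a_j\}$ and $I'=\{a_1'<\dots<a_j'\}$ of $\{1,\dots,n\}$, we write $I\le I'$ if $a_b\le a'_b$ for all $b$. The $(I,I')$-minor of an upper triangular matrix vanishes unless $I\le I'$. For $1\le j\le n$ define
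$$\tau_k(j)=\min\Big\{\sum_{s=1}^{km}|I_s\cap C_s|;\ I_1\le I_2\le\dots\le I_{km},\ |I_s|=j\Big\}.$$
We also write $v$ for the $t$-adic valuation of $\RR((t))$. The valuation of a matrix is the least valuation of its entries.

\begin{prop}\label{model}
There is an upper triangular matrix $A\in\GL_n(\RR((t)))$ with diagonal $(t^{\nu_1},\dots,t^{\nu_n})$ such that for all $k\ge1$ and $1\le j\le n$ we have

(1) $v(\wedge^jA)\ge\mu(j)$;

(2) $v(\wedge^jA^k)\le h_k(j)$;

(3) $v(\wedge^jA^{k+1})\le v(\wedge^jA^k)+\nu(j)$.
\end{prop}
\begin{proof}
Let $U$ be the upper unitriangular matrix with $(a,a')$-entry $\binom{a'-1}{a-1}$. By Gessel and Viennot \cite[Corollary 2]{GV}, its $(I,I')$-minor is positive whenever $I\le I'$. Put
$$A=Ut^{C_1}\,Ut^{C_2}\cdots Ut^{C_m}.$$
By Lemma \ref{chain} (3) it has the required diagonal. The Cauchy-Binet formula expresses each minor of $A^k$ as a sum, over increasing chains of subsets, of positive real multiples of $t^{\sum_s|I_s\cap C_s|}$. No cancellation can occur, so $v(\wedge^jA^k)=\tau_k(j)$.

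If $|I|=j$ and $1\le s\le m$, then Lemma \ref{chain} (2) gives
$$|I\cap C_s|\ge\max(0,j+|C_s|-n)=|\{a\le j;\ \mu_a\ge s\}|.$$
Summing over $s$ proves (1).

Both $b^{(s)}\pi^{C_s}$ and $b^{(s+1)}$ are adapted bases of $M_s$, so they differ by an upper triangular matrix $T_s\in\GL_n(\co)$. Thus a basis of $F^kM=M_{km}$ is obtained from a basis of $M$ by the matrix
$$\pi^{C_1}T_1\,\pi^{C_2}T_2\cdots T_{km-1}\,\pi^{C_{km}}.$$
The least valuation of its $j\times j$ minors is $h_k(j)$. By the Cauchy-Binet formula this is at least $\tau_k(j)$, which proves (2).

For (3), put $m$ copies of the least subset $\{1,\dots,j\}$ in front of a chain computing $\tau_k(j)$. By Lemma \ref{chain} (2) and (3), this adds exactly $\nu(j)$ to the sum.
\end{proof}

\section{Expansion by descent monomials}\label{expand}
In this section $A\in\GL_n(\RR((t)))$ is any matrix with eigenvalues $t^{\nu_1},\dots,t^{\nu_n}$ and with $v(\wedge^jA)\ge\mu(j)$ for all $j$. We will show that $v(\wedge^iA^k)\ge B_k(i)$.

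\subsection{}\label{pairing}
Partitions have at most $n$ parts, and $\trianglelefteq$ is the dominance order on partitions of the same size. For $\eta\in\ZZ^n$ let $\eta^+$ be its decreasing rearrangement. Let $\rho=(n-1,\dots,1,0)$, and write $\<\eta,\lambda\>=\sum_a\eta_a\lambda_a$. For $\lambda\in\{\mu,\nu\}$ and partitions $\kappa,\kappa'$, summation by parts gives

(a) $\<\eta,\lambda\>\ge\<\eta^+,\lambda\>$, and $\<\kappa',\lambda\>\ge\<\kappa,\lambda\>$ if $\kappa'\trianglelefteq\kappa$;

(b) $\<\kappa,\lambda\>$ is the sum of $\lambda(j)$ over the column lengths $j$ of $\kappa$.

Let $R=\QQ[x_1,\dots,x_n]$. Let $R_{\trianglelefteq\kappa}$ be the span of the monomials $x^\eta$ with $\eta^+\trianglelefteq\kappa$. For a symmetric polynomial $P$ we write $P(A)$ for its value at the eigenvalues of $A$. The Schur polynomial $s_\kappa$ lies in $R_{\trianglelefteq\kappa}$. So (a), (b) and \eqref{mazur} imply
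\begin{equation}\label{schur}
v(s_\kappa(A))\ge\<\kappa,\nu\>\ge\<\kappa,\mu\>.
\end{equation}

\subsection{}
A {\it covariant} is a polynomial map $\Phi:\Mat_n\to\End(\wedge^i\QQ^n)$ over $\QQ$ which is equivariant for conjugation by $\GL_n$. Its value at ${\rm diag}(x_1,\dots,x_n)$ commutes with the diagonal torus, and hence is diagonal in the standard basis of $\wedge^i\QQ^n$. Let $\res(\Phi)\in R$ be the diagonal entry indexed by $\{1,\dots,i\}$. By equivariance under permutation matrices, $\res(\Phi)$ is invariant under $W_i=S_i\times S_{n-i}$ and determines the other diagonal entries. As diagonalizable matrices are dense, $\res$ is injective.

The filtration used in the next proof is studied for general reductive groups by Xiao and Zhu \cite{XZ}. We need only an elementary special case.

\begin{lem}\label{covariant}
Let $f\in R_{\trianglelefteq\kappa}$ be $W_i$-invariant. Then $f=\res(\Phi)$ for a covariant $\Phi$ with $v(\Phi(A))\ge\<\kappa,\mu\>$.
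\end{lem}
\begin{proof}
For a partition $\gamma$ let $V_\gamma$ be the irreducible polynomial representation of $\GL_n$ with highest weight $\gamma$. Let $\cc_\gamma$ be the space of covariants whose entries are linear combinations of matrix coefficients of $V_\gamma$. The sum of the spaces $\cc_\gamma$ is direct, and
$$\cc_\gamma\cong\big(V_\gamma^*\otimes V_\gamma\otimes\End(\wedge^i\QQ^n)\big)^{\GL_n}\cong\End_{\GL_n}(V_\gamma\otimes\wedge^i\QQ^n).$$
By Pieri's rule the last tensor product is multiplicity free. Its constituents correspond to the ways of choosing how many entries to raise by $1$ in each block of equal entries of $(\gamma_1,\dots,\gamma_n)$, with $i$ entries raised in total. The same data classify the $W_i$-orbits in $S_n\gamma$. Therefore $\bigoplus_{\gamma\trianglelefteq\kappa}\cc_\gamma$ and $R_{\trianglelefteq\kappa}^{W_i}$ have the same dimension. Each weight $\eta$ of $V_\gamma$ satisfies $\eta^+\trianglelefteq\gamma$. So $\res$ maps the first space into the second, and hence onto it.

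Now $V_\gamma$ is a direct summand of $\bigotimes_j\wedge^j\QQ^n$, where $j$ runs over the column lengths of $\gamma$. So its matrix coefficients are $\QQ$-linear combinations of products of minors of these sizes. By \S\ref{pairing} (b) and (a), their values at $A$ have valuation at least $\<\gamma,\mu\>\ge\<\kappa,\mu\>$.
\end{proof}

\subsection{}
For $w\in S_n$ let $D(w)=\{j<n;\ w(j)>w(j+1)\}$. We set
$$f_w=\prod_{j\in D(w)}x_{w(1)}\cdots x_{w(j)},\qquad g_w=\prod_{j<n,\ j\notin D(w)}x_{w(1)}\cdots x_{w(j)},$$
and $a_w=\sum_{j\in D(w)}\mu(j)$. Let $\omega_w$ be the partition whose column lengths are the elements of $D(w)$. Then $a_w=\<\omega_w,\mu\>$, and the exponents of $f_w$ and $g_w$ are permutations of $\omega_w$ and $\rho-\omega_w$ respectively.

We use the theorem that the descent monomials $f_w$ form a basis of $R$ as a module over $R^{S_n}$ (see \cite{Ga}, \cite{GS}; cf. \cite{St}). Let $w_0$ be the longest element of $S_n$. Since $g_w=w_0(f_{w_0w})$, the monomials $g_w$ form a basis too. Consider the $R^{S_n}$-bilinear form
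$$(f,g)=\Delta^{-1}\sum_{u\in S_n}\sgn(u)\,u(fg)\in R^{S_n},\qquad \Delta=\prod_{a<b}(x_a-x_b).$$
If $fg=x^\eta$, then $(f,g)=\pm s_{\eta^+-\rho}$ when the entries of $\eta$ are distinct, and $(f,g)=0$ otherwise. Gram matrices of the following kind already appear in \cite{Hu}.

\begin{lem}\label{gram}
The matrix $\Gamma$ with entries $\Gamma_{w,w'}=t^{a_{w'}-a_w}\,(f_w,g_{w'})(A)$ lies in $\GL_{n!}(\RR[[t]])$.
\end{lem}
\begin{proof}
Write $f_wg_{w'}=x^\eta$. Then $\eta^+$ is the sum of a permutation of $\omega_w$ and a permutation of $\rho-\omega_{w'}$. So \S\ref{pairing} (a) gives $\<\eta^+-\rho,\mu\>\ge a_w-a_{w'}$. By \eqref{schur}, the entries of $\Gamma$ lie in $\RR[[t]]$.

The determinant of $\Gamma$ is the value at $A$ of the polynomial $\det\big((f_w,g_{w'})\big)$. Since $\deg f_w+\deg g_w=\deg\Delta$ for all $w$, this polynomial is homogeneous of degree $0$. Moreover, $(f,g)$ is the trace of $fg/\Delta$ for the separable extension ${\rm Frac}(R)/{\rm Frac}(R^{S_n})$. So the form is non-degenerate, and $\det\Gamma\in\QQ^\times$.
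\end{proof}

\begin{prop}\label{linear}
We have $v(\wedge^iA^k)\ge B_k(i)$.
\end{prop}
\begin{proof}
Let $f=(x_1\cdots x_i)^k$, and write $f=\sum_wP_wf_w$ with $P_w\in R^{S_n}$. As $f$ is $W_i$-invariant, we also have $f=\sum_wP_w\bar f_w$, where $\bar f_w$ is the $W_i$-average of $f_w$. By Lemma \ref{covariant}, $\bar f_w=\res(\Phi_w)$ for a covariant $\Phi_w$ with $v(\Phi_w(A))\ge a_w$. On the other hand, $f$ is the image under $\res$ of the covariant $T\mapsto\wedge^iT^k$. Since $\res$ is injective,
$$\wedge^iA^k=\sum_wP_w(A)\,\Phi_w(A).$$
The row vector $(t^{a_w}P_w(A))_w$, multiplied by $\Gamma$, equals $(t^{a_w}(f,g_w)(A))_w$. By Lemma \ref{gram} the two vectors have the same valuation. Therefore
$$v(\wedge^iA^k)\ge\min_w\big(a_w+v(P_w(A))\big)=\min_w\big(a_w+v((f,g_w)(A))\big).$$

Suppose $(f,g_w)\ne0$ and write $g_w=x^\eta$. Then the $n$ integers
$$\eta_1+k,\ \dots,\ \eta_i+k,\ \eta_{i+1},\ \dots,\ \eta_n$$
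are distinct. The vector $\eta^+=\rho-\omega_w$ ends in $0$, and $\eta^+_j-\eta^+_{j+1}$ equals $0$ for $j\in D(w)$ and $1$ otherwise. Hence $X=\{\eta_1,\dots,\eta_i\}$ and $Y=\{\eta_{i+1},\dots,\eta_n\}$ form a $k$-admissible $i$-pair. Exactly $u_b+b-1$ entries of $\eta$ are smaller than $u_b$. So $u_b$ occupies the positions $n-b-u_b$ and $n-b-u_b+1$ of $\eta^+$, which shows $D(w)=J(X,Y)$. Moreover, $(f,g_w)=\pm s_\kappa$ with $\kappa=\kappa(X,Y,k)$. Now \eqref{schur} gives
$$a_w+v((f,g_w)(A))\ge\sum_{j\in J}\mu(j)+\<\kappa,\nu\>\ge B_k(i),$$
as required.
\end{proof}

\begin{cor}\label{lower}
For every $F$-crystal with slopes $\mu,\nu$ and every $k\ge1$ we have $h_k(i)\ge B_k(i)$ and $0\le k\nu(i)-h_k(i)\le c(i)$.
\end{cor}
\begin{proof}
For a $k$-admissible $i$-pair, summing the elements of $(X+k)\cup Y$ gives
\begin{equation}\label{size}
\sum_{j\in J}j+\sum_a\kappa_a=ki.
\end{equation}
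Hence replacing $F$ by $\pi F$ adds $ki$ to each of $h_k(i)$, $B_k(i)$ and $k\nu(i)$. Adjoining an $\ell$-th root of $\pi$ fixed by $\sigma$, and taking it as the new uniformizer, multiplies these numbers by $\ell$. So we may assume $\mu_1\ge0$ and $\nu\in\ZZ^n$.

Let $A$ be as in Proposition \ref{model}. Then $h_k(i)\ge v(\wedge^iA^k)\ge B_k(i)$ by Proposition \ref{linear}. Using Proposition \ref{model} (3) we also get
$$h_k(i)\ge v(\wedge^iA^{k+n})-n\nu(i)\ge B_{k+n}(i)-n\nu(i)=k\nu(i)-c(i).$$
The remaining inequality is Mazur's inequality for $F^k$.
\end{proof}

\section{Extremal lattices}\label{extremal}
In this section $\mu$ and $\nu$ are again arbitrary, subject to \eqref{mazur}. Let $N$ be an isocrystal with slopes $\nu$.

\subsection{}
We say $e\in N$ is {\it cyclic} if $e,Fe,\dots,F^{n-1}e$ is a basis of $N$. For such $e$ and a set $Z$ of $n$ non-negative integers, we define $\delta_Z(e)\in L$, up to sign, by
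$$\bigwedge_{z\in Z}F^ze=\pm\,\delta_Z(e)\ e\wedge Fe\wedge\dots\wedge F^{n-1}e.$$

\begin{lem}\label{ore}
Let $e$ be cyclic and write $F^ne+\sum_{j=1}^nc_jF^{n-j}e=0$. Then $v(c_j)\ge\nu(j)$.
\end{lem}
\begin{proof}
After adjoining a root of $\pi$, there is an $F$-stable flag as in \S\ref{reduce}. For each $x\in N_a$ there is a scalar $\theta$ of valuation $\nu_a$ with $(F-\theta)x\in N_{a-1}$. So $(F-\theta_1)\cdots(F-\theta_n)e=0$ for suitable $\theta_a$ with $v(\theta_a)=\nu_a$. Expanding the product shows that $\pm c_j$ is a sum of products of $\sigma$-conjugates of $j$ of the $\theta_a$ with distinct indices.
\end{proof}

The matrix of $F$ in the next proof is a weighted semilinear version of the companion matrices of Fiedler \cite{Fi}.

\begin{lem}\label{lattice}
Let $e$ be cyclic and let $(X,Y)$ be an $i$-pair. Then there is a lattice $M\subset N$ with Hodge slopes $\mu$ such that
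$$h_k(i)\le\sum_{j\in J}\mu(j)+v\big(\delta_{(X+k)\cup Y}(e)\big)$$
for every $k$ for which $(X,Y)$ is $k$-admissible.
\end{lem}
\begin{proof}
The integer intervals $[u_b,n-b-1]$ for $1\le b\le r$ are nested and contain $d=n-r-1$. So there is a chain of intervals
$$\{d\}=E_1\subset E_2\subset\dots\subset E_n=[0,n-1],\qquad E_j=[\alpha_j,\beta_j],\quad|E_j|=j,$$
such that $E_{n-b-u_b}=[u_b,n-b-1]$ for all $b$. Let $E_0=\emptyset$. Put $m_z=\mu_j$ for $z\in E_j\setminus E_{j-1}$, and $y_z=m_0+\dots+m_{z-1}$ for $0\le z\le n$. Then
\begin{equation}\label{arc}
y_{\beta_j+1}-y_{\alpha_j}=\mu(j).
\end{equation}
With $c_j$ as in Lemma \ref{ore}, define $e_0=e$ and
$$e_{z+1}=Fe_z+\sum_{j;\ \beta_j=z}\sigma^{z+1-n}(c_j)\,F^{\alpha_j}e\qquad(0\le z\le n-1).$$
Since $\alpha_j\le d\le\beta_j$ and $\beta_j+1-\alpha_j=j$, we have

(i) $e_z=F^ze$ for $z\le d$;

(ii) $e_z-F^ze$ lies in the span of $e,\dots,F^{z-1}e$;

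(iii) $e_n=F^ne+\sum_jc_jF^{n-j}e=0$.

Put $b_z=\pi^{-y_z}e_z$, and let $M$ be the lattice with basis $b_0,\dots,b_{n-1}$. By (i) and \eqref{arc},
$$Fb_z=\pi^{m_z}\Big(b_{z+1}-\sum_{j;\ \beta_j=z}\pi^{-\mu(j)}\sigma^{z+1-n}(c_j)\,b_{\alpha_j}\Big).$$
The $n$ vectors in parentheses lie in $M$, by (iii), Lemma \ref{ore} and \eqref{mazur}. The matrix of $F$ in any basis has determinant of valuation $\nu(n)=\sum_zm_z$. So these vectors form a basis of $M$, and $M$ has Hodge slopes $\mu$.

Let $Z=(X+k)\cup Y$. As $X,Y\subseteq[0,d]$, it follows from (i) that
$$\bigwedge_{z\in Z}F^ze=\pm F^k\Big(\bigwedge_{z\in X}e_z\Big)\wedge\bigwedge_{z\in Y}e_z$$
has valuation at least $h_k(i)+\sum_{z\in X}y_z+\sum_{z\in Y}y_z$ with respect to $\wedge^nM$. By (ii) its valuation equals $v(\delta_Z(e))+\sum_{z=0}^{n-1}y_z$. Hence
$$h_k(i)\le v(\delta_Z(e))+\sum_{b=1}^r(y_{n-b}-y_{u_b}),$$
and the last sum is $\sum_{j\in J}\mu(j)$ by \eqref{arc}.
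\end{proof}

\begin{lem}\label{generic}
Let $(X,Y)$ be a $k$-admissible $i$-pair. Then there is a cyclic vector $e$ with
$$v\big(\delta_{(X+k)\cup Y}(e)\big)\le\<\kappa(X,Y,k),\nu\>+\epsilon(\nu).$$
If $\nu\in\ZZ^n$ and $k\ge n$, we can choose $e$ such that this inequality also holds with $k$ replaced by infinitely many larger integers.
\end{lem}
\begin{proof}
A simple isocrystal of slope $s/\ell$ (in lowest terms) is spanned by vectors $\phi_j$ for $j\in\ZZ$, with $\phi_{j+\ell}=\pi\phi_j$ and $F\phi_j=\phi_{j+s}$. We give $\phi_j$ the weight $j/\ell$. Taking $\phi_0,\dots,\phi_{\ell-1}$ in each simple summand of $N$, we obtain a basis $\psi_1,\dots,\psi_n$ with weights $0\le\theta_a\le1-1/\ell_a$, and a permutation $w$ with $\nu_{w(a)}=\nu_a$, such that
$$F^z\psi_a=\pi^{\,z\nu_a+\theta_a-\theta_{w^z(a)}}\,\psi_{w^z(a)}.$$
Let $e=\sum_a\xi_a\psi_a$ with $\xi_a\in\co$, and let $Z=\{z_1>\dots>z_n\}\subset\ZZ_{\ge0}$. Then
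\begin{equation}\label{wedge}
\bigwedge_{z\in Z}F^ze=\sum_{\alpha:Z\to\{1,\dots,n\}}\ \prod_{z\in Z}\sigma^z(\xi_{\alpha(z)})\ \bigwedge_{z\in Z}F^z\psi_{\alpha(z)}.
\end{equation}
The last wedge product is non-zero exactly when $z\mapsto w^z(\alpha(z))$ is a bijection, and every bijection $Z\to\{1,\dots,n\}$ arises in this way. It then equals $\pm\pi^{p(\alpha)-\sum_a\theta_a}\,\psi_1\wedge\dots\wedge\psi_n$, where $p(\alpha)=\sum_z(z\nu_{\alpha(z)}+\theta_{\alpha(z)})$. Let $p_Z$ be the least of these numbers $p(\alpha)$. By \S\ref{pairing} (a),
$$\sum_az_a\nu_a\le p_Z\le\sum_az_a\nu_a+\epsilon(\nu).$$

The leading coefficient of \eqref{wedge} is the sum, over those $\alpha$ with $p(\alpha)=p_Z$, of the monomials $\pm\prod_z\bar\xi_{\alpha(z)}^{\,q^z}$ in the residues $\bar\xi_a$. Distinct maps $\alpha$ give distinct monomials, by the uniqueness of expansions in base $q$. So this sum is a non-zero polynomial. Choose $\bar\xi\in\overline\FF_q^{\,n}$ at which it is non-zero both for $Z=(X+k)\cup Y$ and for $Z_0=[0,n-1]$. Then $e$ is cyclic, and $v(\delta_Z(e))=p_Z-p_{Z_0}\le\<\kappa,\nu\>+\epsilon(\nu)$.

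Suppose $\nu\in\ZZ^n$ and $k\ge n$. Then $w=1$ and $\theta_a=0$. The minimizing maps $\alpha$ are the bijections for which $\nu_{\alpha(z)}$ is a weakly decreasing function of $z$. The order of the elements of $(X+k')\cup Y$ is the same for all $k'\ge n$. So if $\bar\xi\in\FF_{q^m}^n$, the leading coefficient is unchanged when $k$ is increased by a multiple of $m$.
\end{proof}

Applying Lemmas \ref{lattice} and \ref{generic} to a pair that computes $B_k(i)$, we obtain

\begin{cor}\label{sharp}
For each $k\ge1$ there is an $F$-crystal with slopes $\mu,\nu$ and $h_k(i)\le B_k(i)+\epsilon(\nu)$. If $\nu\in\ZZ^n$, there is one with $k\nu(i)-h_k(i)=c(i)$ for infinitely many $k$.
\end{cor}

\subsection{}
Put $G(j)=\nu(j)-\mu(j)\ge0$ and $l=\min(i,n-i)$.

\begin{cor}\label{isoclinic}
Suppose $\nu_1=\dots=\nu_n$. Then
$$c(i)=\max_{1\le j\le n-2l+1}\ \sum_{b=0}^{l-1}G(j+2b).$$
Moreover, there is an $F$-crystal with slopes $\mu,\nu$ such that $k\nu(i)-h_k(i)=c(i)$ for all $k\ge1$ in one residue class modulo $n$.
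\end{cor}
\begin{proof}
Let $c'$ denote the displayed maximum. By \eqref{size}, $c(i)$ is the maximum of $\sum_{j\in J(X,Y)}G(j)$ over all $i$-pairs. The function $G$ is concave and vanishes at $0$ and $n$. Let $j^*\in[1,n-1]$ be a point where it is largest.

Let $J\subseteq[1,n-1]$ have at most $l$ elements, no two of them consecutive. Suppose two neighbouring elements $j'<j''$ of $J$ differ by more than $2$. Then $j'<j^*$ or $j''>j^*$, and we move that element one step towards $j^*$. This does not decrease $\sum_{j\in J}G(j)$. After finitely many moves, $J$ is a progression with difference $2$. We can extend it inside $[1,n-1]$ to a progression with $l$ terms, unless $n=2l$ and its terms are even. In that case concavity gives $\sum_{j\text{ even}}G(j)\le\sum_{j\text{ odd}}G(j)=c'$. This proves $c(i)\le c'$.

Conversely, let $j$ attain the maximum $c'$ and put $u=n-2l+1-j$. The intervals $[u,u+l-1]\subseteq[0,n-l-1]$, taken in a suitable order, form an $i$-pair $(X,Y)$ with $J=\{j,j+2,\dots,j+2l-2\}$. For all $k$ in one residue class modulo $n$, the set $Z=(X+k)\cup Y$ is a complete system of residues modulo $n$. In particular $(X,Y)$ is $k$-admissible for these $k$.

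Let $N$ have basis $e,Fe,\dots,F^{n-1}e$ with $F^ne=\pi^{\nu(n)}e$. It has slopes $\nu$. For $Z$ as above, $v(\delta_Z(e))=\nu_1\sum_a\kappa_a$. So the lattice of Lemma \ref{lattice} satisfies $h_k(i)\le k\nu(i)-c'$, by \eqref{size}. Comparing with Corollary \ref{lower} gives $c(i)=c'$ and the asserted equality.
\end{proof}

\begin{cor}\label{HN}
Suppose $\nu_i<\nu_{i+1}$ and let $N=N'\oplus N''$ be as in Theorem \ref{defect}. For a lattice $M$ with Hodge slopes $\mu$, let $\ell(M)$ be the length of $M/((M\cap N')\oplus(M\cap N''))$. Then $\ell(M)\le c(i)$. If $\nu\in\ZZ^n$, equality holds for some $M$.
\end{cor}
\begin{proof}
By Corollaries \ref{lower} and \ref{sharp}, it is enough to show that $k\nu(i)-h_k(i)=\ell(M)$ for $k\gg0$.

Write $\wedge^iN=\wedge^iN'\oplus Q$, where $Q$ is the kernel of the projection to $\wedge^iN'$. The slopes of $Q$ are larger than $\nu(i)\in\ZZ$. So $\Psi=\pi^{-\nu(i)}F$ preserves every lattice in the line $\wedge^iN'$, while $\Psi^k$ tends to $0$ uniformly on bounded subsets of $Q$.

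Let $M'$ be the projection of $M$ to $N'$. Then $M'/(M\cap N')$ has length $\ell(M)$. The projection of $\wedge^iM$ to $\wedge^iN'$ is
$$\wedge^iM'=\pi^{-\ell(M)}\wedge^i(M\cap N'),$$
and $\wedge^i(M\cap N')$ is a direct summand of $\wedge^iM$. Hence for $k\gg0$ the least valuation, with respect to $\wedge^iM$, of an element of $\Psi^k(\wedge^iM)$ is $-\ell(M)$. By definition it is also $h_k(i)-k\nu(i)$.
\end{proof}

\begin{rmk}
Suppose $\mu(i)=\nu(i)$, and let $\eta$ be attached to an $i$-pair as in the formula for $c(i)$. Then $\eta-\rho$ is weakly decreasing on $[1,i]$ and on $[i+1,n]$. Summation by parts on these two intervals, followed by \S\ref{pairing} (a), gives
$$\<\eta-\rho,\nu\>\ge\<\eta-\rho,\mu\>\ge\<\eta^+-\rho,\mu\>=-\sum_{j\in J}\mu(j).$$
Equality holds for $\eta=\rho$. So $c(i)=0$, as stated in the introduction.
\end{rmk}

\end{document}
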